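\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\title{Minimal Gilbert hypersurfaces have bounded area\\ and are analytic almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Gilbert functional of branched transport charges $m^p$, $0<p<1$, for a unit of length or area with multiplicity $m$.
We prove interior regularity for its minimizers of codimension one in $\R^d$ with arbitrary real multiplicities. Their area is locally bounded by a constant that depends only on $d$ and $p$, and they are real analytic outside a closed set of dimension less than $d-1$.
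\end{abstract}

\section{Introduction}

In the model of Gilbert~\cite{gilbert}, moving a mass $m$ over a unit distance costs $m^p$. Since $p<1$, flows prefer to share their routes and optimal networks branch; see the book~\cite{bcm}. The same price may be put on a unit of area of a surface with multiplicities. This gives the functional known as the $\alpha$-mass or $H$-mass~\cite{cdms,dph,white99}. We deal with codimension one, where a surface whose multiplicities obey Kirchhoff's law is locally the jump set of a function. Here is the precise setting.

\begin{definition}
Let $\Omega\subset\R^d$ be open, $d\geq2$, and let $\cH$ be the $(d-1)$-dimensional Hausdorff measure. A function $u\in BV_{\rm loc}(\Omega)$ is a \emph{jump function} if its derivative $Du$ is concentrated on its jump set $J_u$. At a point of $J_u$ we denote the two traces by $u^-<u^+$ and call $[u]=u^+-u^-$ the \emph{multiplicity}. For a \emph{cost function} $C\colon[0,\infty)\to[0,\infty)$ the \emph{Gilbert functional} is
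\[
\cG(u;A)=\int_{J_u\cap A}C([u])\,d\cH .
\]
A jump function $u$ is \emph{minimal} in $\Omega$ if for every compact $A\subset\Omega$ the value $\cG(u;A)$ is finite and does not exceed $\cG(v;A)$ for any jump function $v$ equal to $u$ outside $A$. The set $M=\supp Du$ is then a \emph{minimal Gilbert hypersurface}.
\end{definition}

Every real rectifiable $(d-1)$-current of finite mass which minimizes the Gilbert functional is described by a minimal function in each ball that misses its boundary. For $d=2$ this is the stream function of a flow (see, for instance,~\cite{dw}).

Much is known about networks. Under assumptions on the transported measures they are locally finite graphs away from the terminals~\cite{bcm,xia}. Universal local bounds for the length of Steiner trees, which correspond to $p=0$, were obtained in~\cite{cpt}, where quantitative regularity for $p>0$ is proposed as an open direction. The degrees of vertices in $\R^d$ are studied in~\cite{cherkashin}, and in the plane they are known completely.

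\begin{theorem}[Cherkashin--Petrov~\cite{cp}]\label{th:cp}
Let $C(t)=t^p$, $0<p<1$. A finite planar flow with a branching point of degree at least $4$ does not minimize the Gilbert functional among flows with the same sources and sinks.
\end{theorem}

For surfaces, the regularity results known to us require multiplicities that stay away from zero: integer ones~\cite{dph}, or those of a partition into finitely many phases~\cite{leonardi,white96}. Indeed, a sheet of multiplicity $m$ has energy density of order $m^p$, so light sheets disappear in blow-ups. Finiteness of the energy does not prevent them from being dense or from having infinite total area, and for costs that are linear near zero this does happen (Example~\ref{ex:linear}).

Our aim is to remove all restrictions on the multiplicities. The following statement is a special case of Theorem~\ref{th:general}, which is quantitative and covers a class of cost functions. We write $B_r$ for the open ball of radius $r$ centered at the origin.

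\begin{theorem}\label{th:main}
For $d\geq2$ and $0<p<1$ there are constants $K,\gamma>0$ with the following property. If $u$ is minimal in $B_4\subset\R^d$ for the cost $t^p$, then
\[
\cH(M\cap B_1)\leq K .
\]
Moreover, there is a relatively closed set $\Sigma\subset M$ of Hausdorff dimension at most $d-1-\gamma$ such that near every point of $M\setminus\Sigma$ the function $u$ takes two values and $M$ is a real analytic minimal hypersurface.
\end{theorem}

The constants depend neither on the boundary data nor on the energy of $u$. In particular, a minimizer with a smooth compact boundary has finite area (Corollary~\ref{cor:plateau}). We do not prove that the number of multiplicities is locally finite for $d\geq3$, and we do not reach the best conceivable exponent $\gamma=1$.

The main step is an inequality that bounds the \emph{unweighted} area of $J_u$ by the \emph{entropy} of the distribution of values of $u$ (Lemma~\ref{l:entropy}). By isoperimetry, this entropy is controlled by the logarithm of the area, so the area is bounded. To prove the inequality we round $u$ at all scales of multiplicity. The grids used for rounding are chosen by the random-order procedure of Calinescu, Karloff and Rabani~\cite{ckr}, and the scales are summed as by Fakcharoenphol, Rao and Talwar~\cite{frt}. The rest follows two classical patterns: elimination of small phases~\cite{ct,leonardi}, and porosity of the singular set, as for the Mumford--Shah functional~\cite{david,rigot}.

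\section{Preliminaries}

We denote by $|E|$ the volume of $E$ and by $P(E;B)$ its perimeter in a ball $B$. Four standard facts will be used.

\begin{itemize}
\item[(a)] If $|E\cap B|\leq|B|/2$, then $|E\cap B|^{1-1/d}\leq K_d\,P(E;B)$.

\item[(b)] Let $u$ be a jump function with $\cH(J_u\cap B)<\infty$. Then countably many level sets $E_a=\{u=a\}$ cover almost all of $B$, and $\sum_aP(E_a;B)=2\cH(J_u\cap B)$. At $\cH$-almost every point of $J_u\cap B$ the sets $E_{u^-}$, $E_{u^+}$ blow up to complementary half-spaces (\cite[Theorems 4.17 and 4.23]{afp}, applied to $\arctan u$).

\item[(c)] Consider a sequence of countable partitions of $B$ with bounded total perimeter, the parts of each being ordered by decreasing volume. Then a subsequence converges in measure, part by part, to a partition of $B$ with finite total perimeter~\cite[Theorem 4.19]{afp}.

\item[(d)] (De Giorgi; see~\cite[Part III]{maggi}.) If $E$ minimizes perimeter in $B_1$ and is sufficiently close in volume to a half-ball, then $\partial E\cap B_{1/2}$ is a real analytic minimal hypersurface which meets $B_{1/4}$ and has second fundamental form of norm at most $1$.
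\end{itemize}

\begin{definition}
Let $0<\eta\leq1/2$. A concave cost function $C$, positive on $(0,\infty)$ and with $C(0)=0$, is \emph{power-like} with parameter $\eta$ if
\[
1+\eta\leq\frac{C(2t)}{C(t)}\leq2-\eta\qquad\text{for all }t>0 .
\]
\end{definition}

The function $t^p$ is power-like for every $0<p<1$. From now on $C$ is power-like, and $K$, $c$ stand for positive constants that depend only on $d$ and $\eta$ and may change from line to line.

By concavity, $C$ is non-decreasing and subadditive, and $C(t)/t$ is non-increasing. Multiplying $C$ or its argument by a positive constant preserves $\eta$. The left inequality of the definition gives
\begin{equation}\label{eq:sum}
\sum_{k\in\mathbb{Z}:\ 2^{k+1}>m}\frac{C(m)}{C(2^k)}\leq K\qquad\text{for all }m>0 .
\end{equation}
The right one gives a number $\Lambda=\Lambda(\eta)\geq1$ such that
\begin{equation}\label{eq:lambda}
m\,\frac{C(\delta)}{\delta}\leq\frac{\eta}{14}\,C(m)\qquad\text{whenever }\delta\geq\Lambda m>0 .
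\end{equation}

Let $u$ be minimal and let $v$ be any jump function. Comparing $u$ with the function equal to $v$ in $B_\rho$ and to $u$ elsewhere, we get, for almost every $\rho$ with $\overline{B_\rho}\subset\Omega$,
\begin{equation}\label{eq:glue}
\cG(u;B_\rho)\leq\cG(v;B_\rho)+\int_{\partial B_\rho}C(|u-v|)\,d\cH .
\end{equation}

A \emph{grid} is a locally finite set $G\subset\R$ which is unbounded in both directions. If $g<g'$ are consecutive points of $G$ and $g\leq a<g'$, then for $0<t<1$ we put
\[
R_t(a)=\begin{cases}g', & a>g+t(g'-g),\\ g, & \text{otherwise.}\end{cases}
\]
The map $R_t$ is non-decreasing, and $\int_0^1R_t(a)\,dt=a$. By Jensen's inequality, for $a<b$ the \emph{gain}
\[
\Gamma_G(a,b):=C(b-a)-\int_0^1C\big(R_t(b)-R_t(a)\big)\,dt
\]
is non-negative.

\begin{lemma}\label{l:round}
Let $u$ be minimal in a neighborhood of $\overline{B_{r+s}}$, where $r,s>0$. Then for every grid $G$
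\[
\int_{J_u\cap B_r}\Gamma_G(u^-,u^+)\,d\cH\leq\frac2s\int_{B_{r+s}}C\big(\dist(u,G)\big)\,dx .
\]
\end{lemma}

\begin{proof}
Put $u_t=R_t\circ u$. The coarea formula gives the inequality of measures
\[
\int_0^1|Du_t|\,dt\leq\sum_{(g,g')}(g'-g)\int_0^1\big|D\mathbf 1_{\{u>g+t(g'-g)\}}\big|\,dt=|Du| ,
\]
where the sum runs over the gaps of $G$. So for almost every $t$ the function $u_t$ is a jump function whose derivative is concentrated on $J_u$. By Fubini's theorem, for almost every $t$ the map $R_t$ is continuous at $u^\pm(x)$ for $\cH$-almost all $x\in J_u$, and then the traces of $u_t$ are $R_t(u^\pm)$.

Further, $\int_0^1|R_t(a)-a|\,dt\leq2\dist(a,G)$. By concavity, $\int_0^1C(|R_t(a)-a|)\,dt\leq2C(\dist(a,G))$. Apply~\eqref{eq:glue} with $v=u_t$ and integrate in $t$. For almost every $\rho\in(r,r+s)$ we obtain
\[
\int_{J_u\cap B_\rho}\Gamma_G(u^-,u^+)\,d\cH\leq2\int_{\partial B_\rho}C\big(\dist(u,G)\big)\,d\cH .
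\]
As $\Gamma_G\geq0$, it remains to average over $\rho$.
\end{proof}

Next we fit grids of all scales to the distribution of $u$. Let $F\subset\R$ have at most two points; it may be empty. An \emph{$(F,\delta)$-grid} is a grid containing $F$ in which any two points, not both in $F$, are at distance at least $\delta$. For a finite non-zero measure $\mu$ on $\R$ and $\varepsilon\geq0$ define
\[
\Ent(\mu,F,\varepsilon)=\int_{\R\setminus F}\left(1+\log\frac{\mu(\R)}{\mu([a-\varepsilon,a+\varepsilon])}\right)d\mu(a) .
\]

\begin{lemma}\label{l:grids}
One can choose an $(F,2^k)$-grid $G_k$ for each integer $k$ with $2^k\geq\varepsilon$ so that
\[
\sum_{k:\ 2^k\geq\varepsilon}\frac1{C(2^k)}\int C\big(\dist(a,G_k)\big)\,d\mu(a)\leq K\Ent(\mu,F,\varepsilon) .
\]
\end{lemma}

\begin{proof}
Fix $\delta=2^k$ and let $y_1,y_2,\ldots$ be independent random points with law $\mu/\mu(\R)$. Start with the set $F$, and add $y_n$ to the current set whenever its distance from that set is at least $\delta$. Call the resulting set $G'$ and put $D(a)=\min\{\delta,\dist(a,G')\}$. Clearly $D=0$ on $F$.

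Let $a\in\supp\mu$ and let $y$ be the first of the points $y_n$ that falls into $I_k(a)=(a-2\delta,a+2\delta)$. Its law is the normalized restriction of $\mu$ to $I_k(a)$. If $|y-a|\geq\delta$ or $y\in G'$, then $D(a)\leq|y-a|$. Otherwise $y$ was rejected because of a point at distance less than $\delta$ from it. That point lies in $I_k(a)$, so it is not an earlier sample, and hence it belongs to $F$. Therefore
\begin{equation}\label{eq:expect}
\mathbb E\,C(D(a))\leq\frac1{\mu(I_k(a))}\int_{I_k(a)}C(|y-a|)\,d\mu(y)+\sum_{f\in F\cap I_k(a)}C(|f-a|) .
\end{equation}
Fix an outcome for which $\int C(D)\,d\mu$ does not exceed its expectation, and extend $G'$ to a maximal $(F,\delta)$-grid $G_k$. Then $\dist(\cdot,G_k)\leq D$.

Now divide~\eqref{eq:expect} by $C(2^k)$ and sum over all $k$ with $2^k\geq\varepsilon$. Put $\Phi(h)=\mu([a-h,a+h])$. For these $k$ and for $y\in I_k(a)$ we have $\mu(I_k(a))\geq\Phi(\max\{|y-a|,\varepsilon\})$. Thus, by~\eqref{eq:sum}, the sum is at most
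\[
K+K\int\frac{d\mu(y)}{\Phi(\max\{|y-a|,\varepsilon\})}
\leq2K+K\int_{(\varepsilon,\infty)}\frac{d\Phi}{\Phi}
\leq2K+K\log\frac{\mu(\R)}{\Phi(\varepsilon)} .
\]
The last inequality holds because $\Phi$ is non-decreasing and right-continuous. Integration over $a\notin F$ completes the proof.
\end{proof}

We say that a pair $(a,b)$ is \emph{close to $(0,1)$} if $|a|\leq1/4$ and $|b-1|\leq1/4$. If $F$ has at most one point, put $J^F=J_u$. If $F=\{0,1\}$, let $J^F$ be the part of $J_u$ where $(u^-,u^+)$ is not close to $(0,1)$. In the next lemma $m/0$ is understood as $+\infty$.

\begin{lemma}[Entropy inequality]\label{l:entropy}
Let $u$ be minimal in a neighborhood of $\overline{B_{r+s}}$, and let $\mu$ be the image under $u$ of the Lebesgue measure on $B_{r+s}$. If $F$ has at most one point or $F=\{0,1\}$, then for every $\varepsilon\geq0$
\[
\int_{J^F\cap B_r}\min\left\{1,\frac{[u]}{\varepsilon}\right\}d\cH\leq\frac Ks\,\Ent(\mu,F,\varepsilon) .
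\]
\end{lemma}

\begin{proof}
We may assume that $C(1)=1$. Take the grids $G_k$ from Lemma~\ref{l:grids}. Let $a<b$ be the traces at a point of $J^F$, put $m=b-a$, and choose $\delta=2^k$ with
\[
\max\{\Lambda m,\varepsilon\}\leq\delta<2\max\{\Lambda m,\varepsilon\} .
\]
We claim that
\begin{equation}\label{eq:gain}
\Gamma_{G_k}(a,b)\geq\frac\eta{14}\,C(m) .
\end{equation}
For uniformly distributed $t$, the random variable $\xi=R_t(b)-R_t(a)$ has mean $m$. If all gaps of $G_k$ have length at least $\delta$, then $\xi=0$ or $\xi\geq\delta$. Hence $C(\xi)\leq\xi\,C(\delta)/\delta$, and~\eqref{eq:gain} follows from~\eqref{eq:lambda}.

The only other possibility is that $F=\{0,1\}$ and $\delta>1$. Then $(0,1)$ is a gap and all other gaps have length at least $\delta$. So $\xi=\xi'+\xi''$, where $\xi''\in\{0\}\cup[\delta,\infty)$ has mean at most $m$, and $\xi'\in\{0,1\}$ has mean $m'$, the length of $[a,b]\cap[0,1]$. Subadditivity and~\eqref{eq:lambda} give
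\[
\mathbb E\,C(\xi)\leq m'+\frac{\eta}{14}\,C(m) .
\]
Thus it suffices to check that $C(m)\geq(1+\eta/6)m'$, since then $m'\leq(1-\eta/7)C(m)$.

If $m'\leq3/4$, we use the bound $C(3/4)\geq\frac12(C(1/2)+1)\geq\frac34+\frac\eta8$, which yields
\[
C(m)\geq C(m')\geq\tfrac43\,C(3/4)\,m'\geq(1+\eta/6)m' .
\]
If $m'>3/4$, then $a<1/4$ and $b>3/4$. The pair is not close to $(0,1)$, so $a<-1/4$ or $b>5/4$, and hence $m\geq\frac54m'$. By concavity,
\[
C(m)\geq\tfrac34C(m')+\tfrac14C(2m')\geq(1+\eta/4)\,C(m')\geq(1+\eta/4)m' .
\]
This proves~\eqref{eq:gain}.

Since $C(m)/C(\delta)\geq m/\delta$ and all gains are non-negative, at every point of $J^F$ we get
\[
\sum_{k:\ 2^k\geq\varepsilon}\frac{\Gamma_{G_k}(u^-,u^+)}{C(2^k)}\geq c\min\left\{1,\frac{[u]}\varepsilon\right\}.
\]
Integrate this over $J^F\cap B_r$ and apply Lemmas~\ref{l:round} and~\ref{l:grids}.
\end{proof}

The last lemma is needed only for Corollary~\ref{cor:Z} and for the examples.

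\begin{lemma}\label{l:finite}
Let $C(t)=t^p$, let $F\subset\R$ be finite and non-empty, and let $v$ be a jump function with $\cG(v;A)<\infty$. Then there is an $F$-valued jump function $\tilde v$, equal to $v$ on $\{v\in F\}$, with $\cG(\tilde v;A)\leq\cG(v;A)$. The inequality may be made strict unless $v^\pm\in F$ at $\cH$-almost every point of $J_v\cap A$.
\end{lemma}

\begin{proof}
Let $f_1<\dots<f_N$ be the points of $F$, and let $t_i\in(f_i,f_{i+1})$ be independent and uniformly distributed. Put
\[
R(a)=f_1+\sum_{i:\ t_i<a}(f_{i+1}-f_i) .
\]
As in Lemma~\ref{l:round}, almost surely $R\circ v$ is a jump function with derivative concentrated on $J_v$ and with traces $R(v^\pm)$. For $a<b$ the mean of $R(b)-R(a)$ is at most $b-a$. This difference equals $b-a$ almost surely only if $a,b\in F$. Since $C$ is strictly increasing and strictly concave, the claim follows from Jensen's inequality.
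\end{proof}

\section{Main result}

A ball $B_r(x)\subset\Omega$ with $x\in M$ is called \emph{regular} if $u$ takes two values in it and $M\cap B_r(x)$ is an embedded real analytic minimal hypersurface whose second fundamental form has norm at most $1/r$. Let $\varrho(x)$ be the supremum of the radii of regular balls centered at $x$, or $0$ if there are none. A ball that is centered on $M$ and contained in a regular ball is regular, so $\varrho$ is $1$-Lipschitz on $M$. The \emph{singular set} is $\Sigma=\{x\in M:\varrho(x)=0\}$.

\begin{theorem}\label{th:general}
Let $C$ be power-like with parameter $\eta$, and let $u$ be minimal in $\Omega\subset\R^d$. There are $K,\gamma>0$, depending only on $d$ and $\eta$, such that the following holds.
\begin{itemize}
\item[(i)] Outside a null set $u$ takes countably many values, and $\cH(M\setminus J_u)=0$. If $B_{2r}(x)\subset\Omega$, then $\cH(M\cap B_r(x))\leq Kr^{d-1}$. If in addition $x\in M$, then $\cH(M\cap B_r(x))\geq r^{d-1}/K$.
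\item[(ii)] If $B_4\subset\Omega$ and $0<\rho<1$, then
\[
\cH\big(\{x\in M\cap B_1:\varrho(x)<\rho\}\big)\leq K\rho^\gamma ,
\]
and $\Sigma\cap B_1$ can be covered by at most $K\rho^{-(d-1-\gamma)}$ balls of radius $\rho$.
\end{itemize}
\end{theorem}

\begin{proof}
Minimality is preserved by translations and dilations of $\R^d$, and we use this without comment.

\medskip
\emph{Step 1. If $u$ is minimal in $B_2$, then $\cH(J_u\cap B_1)\leq K$.}

Fix $\varepsilon>0$ and for $1\leq r\leq3/2$ put
\[
S(r)=\int_{J_u\cap B_r}\min\left\{1,\frac{[u]}\varepsilon\right\}d\cH\leq\frac{|Du|(B_{3/2})}{\varepsilon}<\infty .
\]
Let $\mu_r$ be the image under $u$ of the Lebesgue measure on $B_r$. First we estimate its entropy.

Choose $\tau\in[0,\varepsilon)$ uniformly at random and put $D_j=\{\tau+j\varepsilon\leq u<\tau+(j+1)\varepsilon\}$, $j\in\mathbb Z$. By the coarea formula, almost surely the reduced boundaries of all $D_j$ lie in $J_u$ up to an $\cH$-null set. A point of $J_u$ belongs to at most two of these boundaries. It belongs to none of them unless $\tau+\varepsilon\mathbb Z$ meets $[u^-,u^+]$, which has probability $\min\{1,[u]/\varepsilon\}$. Hence for some $\tau$ we have $\sum_jP(D_j;B_r)\leq2S(r)$.

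Let $\pi_j=|D_j\cap B_r|/|B_r|$. Applying (a) to all the sets $D_j$ except the largest one, we get $\sum_j\pi_j^{1-1/d}\leq1+KS(r)$. By concavity of the logarithm,
\[
\sum_j\pi_j\log\frac1{\pi_j}=d\sum_j\pi_j\log\pi_j^{-1/d}\leq d\log\sum_j\pi_j^{1-1/d}\leq d\log(1+KS(r)) .
\]
If $a$ lies in the interval that defines $D_j$, then $\mu_r([a-\varepsilon,a+\varepsilon])\geq\pi_j|B_r|$. So
\[
\Ent(\mu_r,\varnothing,\varepsilon)\leq K\big(1+\log(1+S(r))\big)\leq K\big(1+\sqrt{S(r)}\big) .
\]
Now Lemma~\ref{l:entropy} with $F=\varnothing$ gives, for $1\leq r<r+s\leq3/2$,
\[
S(r)\leq\frac Ks\big(1+\sqrt{S(r+s)}\big)\leq\frac18S(r+s)+\frac{K}{s^2} .
\]
Iterating along the radii $r_n=3/2-2^{-n-1}$, $n\geq0$, we obtain
\[
S(1)\leq K\sum_{n\geq0}\frac{4^n}{8^n}+\lim_{n\to\infty}\frac{S(3/2)}{8^n}\leq K .
\]
The constant does not depend on $\varepsilon$, so the claim follows as $\varepsilon\to0$. In particular, (b) applies to every minimal function in every sufficiently small ball.

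\medskip
\emph{Step 2. There is $\theta=\theta(d,\eta)>0$ with the following property. If $u$ is minimal in $B_2$, a set $F$ has one or two points, and $|B_1\cap\{u\notin F\}|\leq\theta$, then $u\in F$ almost everywhere in $B_{1/2}$.}

If $F$ has two points, we change the values affinely and rescale the cost so that $F=\{0,1\}$ and $C(1)=1$. This preserves $\eta$. Let $J'$ be the part of $J_u$ where at least one trace is not in $F$, and put
\[
X(r)=\sum_{a\notin F}|E_a\cap B_r|^{1-\frac1d},\qquad Y(r)=\sum_{a\notin F}|E_a\cap B_r|^{1-\frac1{2d}} .
\]
We first show that
\begin{equation}\label{eq:minor}
\cH(J'\cap B_r)\leq\frac Ks\,Y(r+s)\qquad\text{for }\tfrac12\leq r<r+s\leq1 .
\end{equation}
The measure $\mu_{r+s}$ is purely atomic, with atoms of mass $|E_a\cap B_{r+s}|$. So $\Ent(\mu_{r+s},F,0)\leq KY(r+s)$, and Lemma~\ref{l:entropy} with $\varepsilon=0$ gives~\eqref{eq:minor} with $J^F$ in place of $J'$. If $F$ has one point, these two sets coincide.

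Let $F=\{0,1\}$. We still have to count the jumps that are close to $(0,1)$ but differ from $(0,1)$. By the symmetry $u\mapsto1-u$ it is enough to treat the set $J_0$ of those with $u^-\neq0$. Put $W=\{0<|u|\leq1/4\}$, and let $v=1$ on $W$ and $v=u$ elsewhere. By (b), $v$ is a jump function in $B_1$ with $J_v\subset J_u$ up to an $\cH$-null set. When $u$ is replaced by $v$, the integrand of $\cG$ changes as follows:
\begin{itemize}
\item on $J_0$ it drops by at least $C(1/2)-C(1/4)\geq\eta/4$;
\item on $J^F$ it grows by at most $C(5/4)\leq2$;
\item on the rest of $J_u$ it stays the same.
\end{itemize}
So~\eqref{eq:glue} yields, for almost every $\rho<1$,
\[
\frac\eta4\,\cH(J_0\cap B_\rho)\leq2\,\cH(J^F\cap B_\rho)+2\,\cH(W\cap\partial B_\rho) .
\]
Average this over $\rho\in(r,r+s/2)$, and use the estimate for $J^F\cap B_{r+s/2}$ together with the bound $|W\cap B_{r+s}|\leq KY(r+s)$. This proves~\eqref{eq:minor}.

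Assume that $\theta\leq|B_{1/2}|/2$. Then (a) and (b) give $X(r)\leq K\cH(J'\cap B_r)$ for $1/2\leq r\leq1$. In particular, $X(1)\leq K$ by Step 1. Define $\beta>0$ by $1-\frac1{2d}=(1+\beta)(1-\frac1d)$. By~\eqref{eq:minor},
\[
X(r)\leq\frac Ks\,Y(r+s)\leq\frac Ks\,X(r+s)^{1+\beta} .
\]
The Cauchy--Schwarz inequality gives $Y(1)\leq\sqrt{\theta X(1)}$, so $X(3/4)\leq K\sqrt\theta$. For the radii $r_n=1/2+2^{-n-2}$ we have
\[
X(r_{n+1})\leq K2^nX(r_n)^{1+\beta} .
\]
If $\theta$ is small enough, induction shows that $X(r_n)\leq2^{-n/\beta}X(r_0)$. Hence $X(1/2)=0$, as required.

\medskip
\emph{Step 3. Proof of} (i).

Let $x\in M$ and $B_{2r}(x)\subset\Omega$. The function $u$ is not constant in $B_{r/2}(x)$, so Step 2 gives
\begin{equation}\label{eq:nonconst}
|B_r(x)\setminus E_a|>\theta r^d\qquad\text{for every }a\in\R .
\end{equation}
If some level set fills more than half of $B_r(x)$, apply (a) to its complement. Otherwise apply (a) to all level sets and add up. In both cases $\cH(J_u\cap B_r(x))\geq cr^{d-1}$.

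The measure $\cH$ restricted to $J_u$ is locally finite, so its $(d-1)$-dimensional density vanishes at $\cH$-almost every point outside $J_u$~\cite[Theorem 2.56]{afp}. Therefore $\cH(M\setminus J_u)=0$. Since $J_u\subset M$, the remaining assertions of (i) follow from Step 1 and (b).

\medskip
\emph{Step 4. There is $\kappa=\kappa(d,\eta)\in(0,1)$ with the following property. If $x\in M$ and $B_{2\rho}(x)\subset\Omega$, then $\varrho(y)\geq\kappa\rho$ for some $y\in M\cap B_{\rho/2}(x)$.}

Suppose that this is false. Then there are functions $u_n$, minimal in $B_2$ for power-like costs with parameter $\eta$, whose hypersurfaces $M_n$ contain the origin and satisfy $\sup_{M_n\cap B_{1/2}}\varrho\to0$. We forget the values of $u_n$ and keep only the partitions of $B_1$ into level sets. By Step 1 and (c), a subsequence of these partitions converges to a partition of finite total perimeter.

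By~\eqref{eq:nonconst}, no part of the limit fills $B_{1/4}$. So, by the structure theorem for such partitions~\cite[Theorem 4.17]{afp}, there is a point $z\in B_{1/4}$ at which two parts blow up to complementary half-spaces. Fix $\sigma<1/8$ so small that in $B_\sigma(z)$ these parts are as close to half-balls as Step 2 and (d) require. For large $n$ the corresponding level sets of $u_n$ have the same property.

By Step 2, $u_n$ takes only two values in $B_{\sigma/2}(z)$. In this ball each of the two level sets minimizes perimeter, because the Gilbert functional of a two-valued function is a multiple of the perimeter. By (d) there is $y_n\in M_n\cap B_{\sigma/8}(z)$ with $\varrho(y_n)\geq\sigma/8$. Since $\sigma$ does not depend on $n$, this is a contradiction.

\medskip
\emph{Step 5. Proof of} (ii).

For $0<\rho\leq1$ put $A_\rho=\{x\in M\cap B_{1+\rho}:\varrho(x)<\rho\}$ and $f(\rho)=\cH(A_\rho)$. The function $f$ is non-decreasing, and $f(1)\leq K$ by (i).

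Let $\rho\leq1/2$, and let $x_1,\ldots,x_N$ be a maximal $2\rho$-separated subset of $A_{\kappa\rho/2}$. By (i), $f(\kappa\rho/2)\leq KN\rho^{d-1}$. Step 4 provides points $y_i\in M\cap B_{\rho/2}(x_i)$ with $\varrho(y_i)\geq\kappa\rho$. The sets $M\cap B_{\kappa\rho/2}(y_i)$ lie in the disjoint balls $B_\rho(x_i)$. Since $\varrho$ is $1$-Lipschitz, they are contained in $A_{2\rho}\setminus A_{\kappa\rho/2}$. The lower bound in (i) now gives
\[
f(2\rho)-f(\kappa\rho/2)\geq cN\rho^{d-1}\geq c\,f(\kappa\rho/2) .
\]
Thus $f(\kappa\rho/2)\leq f(2\rho)/(1+c)$, and by iteration $f(\rho)\leq K\rho^\gamma$ for some $\gamma=\gamma(d,\eta)>0$.

Finally, take a maximal $\rho$-separated subset of $\Sigma\cap B_1$. The balls of radius $\rho/2$ around its points are disjoint, and their intersections with $M$ lie in $A_\rho$. By (i) there are at most $K\rho^{\gamma-(d-1)}$ of them. The concentric balls of radius $\rho$ cover $\Sigma\cap B_1$.
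\end{proof}

Theorem~\ref{th:main} follows by applying Theorem~\ref{th:general} in all balls. Summing over balls gives a global bound for the Plateau problem, in which the multiplicities of the boundary play no role.

\begin{corollary}\label{cor:plateau}
Let $T$ be a real rectifiable $(d-1)$-current of finite mass in $\R^d$ which minimizes the Gilbert functional among such currents with the same boundary. Assume that $Q=\supp\partial T$ is non-empty and lies in $B_R$. Then
\[
\cH\big((\supp T\cap B_R)\setminus Q\big)\leq K\int_{B_{2R}}\frac{dx}{\dist(x,Q)} .
\]
The integral is finite if $Q$ has upper Minkowski dimension less than $d-1$, in particular if $Q$ is a finite union of compact smooth $(d-2)$-manifolds.
\end{corollary}

\begin{proof}
By the Vitali lemma, $B_R\setminus Q$ is covered by balls $B_{r_i}(x_i)$ with $x_i\in B_R$ and $r_i=\dist(x_i,Q)/4$ such that the balls $B_{r_i/5}(x_i)$ are disjoint. In $B_{2r_i}(x_i)$ the current is described by a minimal function. So its support has area at most $Kr_i^{d-1}$ in $B_{r_i}(x_i)$, and $r_i^{d-1}\leq K\int_{B_{r_i/5}(x_i)}dx/\dist(x,Q)$.
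\end{proof}

Let $Z$ be the set of points near which $u$ is not essentially finite-valued. It is a relatively closed subset of $\Sigma$. Outside $Z$ the classical theory applies, and Theorem~\ref{th:cp} describes the typical singularity.

\begin{corollary}\label{cor:Z}
Let $u$ be minimal for the cost $t^p$.
\begin{itemize}
\item[(i)] The set $Z$ has dimension at most $d-1-\gamma$ and has no compact connected component. In particular, it is empty for $d=2$.
\item[(ii)] The set $\Sigma\setminus Z$ has dimension at most $d-2$. At all of its points, except for a set of dimension at most $d-3$, some tangent cone consists of three half-hyperplanes with a common boundary.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The bound on the dimension follows from $Z\subset\Sigma$. If $Z$ has a compact component, then there is an open set $U\Subset\Omega$ which meets $Z$ and satisfies $\partial U\cap Z=\varnothing$. By compactness, near $\partial U$ the function $u$ takes values in a finite set $F$. Replace $u$ in $U$ by the function from Lemma~\ref{l:finite}. By minimality, almost all jumps of $u$ in $U$ have both traces in $F$. Hence the bounded set $U\cap\{u\notin F\}$ has zero perimeter, so it is null. This contradicts $U\cap Z\neq\varnothing$. For $d=2$, a set of dimension less than $1$ is totally disconnected, so $Z=\varnothing$.

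(ii) Near a point outside $Z$ we have a minimal partition with finitely many phases. Its blow-ups subconverge to minimal $0$-homogeneous functions~\cite{leonardi,white96}. By Almgren's stratification~\cite{white97}, for $j=1,2$ every point outside a set of dimension at most $d-j-1$ has a blow-up that depends on at most $j$ variables. A blow-up that depends on one variable has at most two values. Then the point is not in $\Sigma$, by Step 2 and (d). A blow-up that depends on two variables is the stream function of a minimal planar star, which has at most three rays by Theorem~\ref{th:cp}.
\end{proof}

\section{Examples}

We begin with singular minimizers. They show that $\gamma$ cannot exceed $1$, and that no lower bound on the ratio of multiplicities is available.

\begin{example}\label{ex:simplex}
Let $C(t)=t^p$, and let $a_0,\ldots,a_k$ be distinct reals, $k\leq d$. By~\cite[Proposition 1 and Lemma 3]{cp} there are affinely independent points $P_0,\ldots,P_k\in\R^d$ with $|P_i-P_j|=|a_i-a_j|^p$. Put $u(x)=a_i$ where $\langle P_i,x\rangle$ is the largest of these inner products.

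We check that $u$ is minimal by a paired calibration~\cite{lm}. By Lemma~\ref{l:finite} it suffices to consider competitors $v$ with values $a_0,\ldots,a_k$. Let $V$ be the vector field equal to $P_i$ on $\{v=a_i\}$, and let $B$ be a ball which compactly contains $\{u\neq v\}$. Then
\[
\cG(v;B)=|DV|(B)\geq(\operatorname{div}V)(B) ,
\]
with equality for $v=u$. The right-hand side depends only on the values near $\partial B$, so $u$ is minimal.

For the values $0$, $1$, $1+\varepsilon$ we get three half-hyperplanes with multiplicities $1$, $\varepsilon$ and $1+\varepsilon$. The singular set has dimension $d-2$.
\end{example}

Concavity of the cost alone does not suffice.

\begin{example}\label{ex:linear}
Let $C$ be a concave cost function with $C(t)=t$ on $[0,1]$. Take a dense sequence $t_n\in\R$ and put $u(x)=\sum_{n\geq1}2^{-n}\mathbf 1_{\{x_1>t_n\}}$. Truncating a competitor $v$ to $[0,1]$ does not increase the functional. After truncation, in a large ball $B$,
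\[
\cG(v;B)=|Dv|(B)\geq D_1v(B)=D_1u(B)=\cG(u;B) .
\]
So $u$ is minimal, while $J_u$ has infinite area in every ball and $M=\R^d$.
\end{example}

Accordingly, the constant in Theorem~\ref{th:main} must grow as $p\to1$.

\begin{example}
Let $u_0=\sum_{n=1}^N\mathbf 1_{\{x_1>n/(2N)\}}$. Let $u_p$ minimize $\cG(\cdot\,;\overline{B_4})$, with the cost $t^p$, among functions which take values in $\{0,\ldots,N\}$ and equal $u_0$ outside $B_4$. By Lemma~\ref{l:finite}, $u_p$ is minimal in $B_4$.

As $p\to1$, every limit point of $u_p$ minimizes the total variation with the same exterior data. By the coarea formula its superlevel sets minimize perimeter, so they are the half-spaces $\{x_1>n/(2N)\}$. Thus $u_p\to u_0$. Lower semicontinuity of the perimeter gives $\liminf_{p\to1}\cH(J_{u_p}\cap B_1)\geq c_dN$, and $N$ is arbitrary.
\end{example}

\section{Open questions}

The main remaining question is whether $Z$ is empty for $d\geq3$. A positive answer would give, by Corollary~\ref{cor:Z}, the sharp bound $\dim\Sigma\leq d-2$. It would also reduce the whole interior theory to partitions with finitely many phases. For $d=3$ we only know that $Z$ is either empty or has dimension between $1$ and $2-\gamma$. One could approach this by extending Step 2 to sets $F$ with $N$ points. By Step 1 and (a), all but the $N$ largest level sets occupy a volume at most $KN^{-1/(d-1)}$, so a threshold $\theta$ that decays more slowly than this would suffice.

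Our rounding uses the order of the real line and the description of a hypersurface by a function. Neither is available for $k$-dimensional surfaces with $2\leq k\leq d-2$. Is the area of a minimizer locally bounded in this case too? The same can be asked about hypersurfaces with vector-valued multiplicities.

Finally, we do not know the order of growth of the best constant $K$ as $p\to1$, nor the exact class of concave costs for which Theorem~\ref{th:general} holds.

\end{document}
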